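# Breathing solitons and chaos in the Lugiato–Lefever equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rigorous theory of Kerr frequency combs has so far dealt with steady states. We prove that the Lugiato–Lefever equation with anomalous dispersion also has breathing and chaotic solutions. At large detuning, the bright soliton is stable for weak pump, has an oscillatory instability in an explicit range of strong pump, and in between undergoes a Hopf bifurcation to breathing solitons. For every fixed resonator, and across the bistable range at large detuning $\zeta$, the global attractor has topological entropy at least $c\log\zeta$. Finally, for suitable parameters there is an asymptotically stable time-periodic pattern. The proofs use neither numerics nor genericity assumptions.

## 1. Introduction

The Lugiato–Lefever equation, or damped driven nonlinear Schrödinger (NLS) equation,
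$$
iu_t=-du_{xx}+\zeta u-|u|^2u-iu+if \tag{1}
$$
describes a Kerr resonator with dispersion $d$, detuning $\zeta$ and pump $f>0$. We take $d>0$, and $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ or $x\in\mathbb R$. Simulations and experiments show four kinds of nonconstant states: Turing rolls, solitons, breathers and chaos [NB, BS, Le, Lu].

### Previous results

The two stationary kinds have been treated rigorously. Periodic patterns were constructed in [MOT, DH, MR, HSS]. Bengel [B] proved that solitons are stable for $\zeta\to\infty$ with $f$ of order $\zeta^{1/2}$. In the same regime, Bengel and de Rijk constructed stable periodic multi-soliton combs [BR1], and later treated travelling combs under periodic forcing [BR2]. The bistable range extends much further, up to $f^2\approx\frac4{27}\zeta^3$.

For the two time-dependent kinds, the results I know of are numerical or formal.

- Breathing solitons and chaos were found numerically by Nozaki and Bekki [NB]. The oscillatory instability of the soliton was computed by Barashenkov and collaborators [BS, BZ].
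- Godey [Go] observed that no time-periodic solutions bifurcate from constant states, and suggested studying secondary bifurcations. Recent work on periodic orbits in the chaotic regime [Ge] is numerical.
- For NLS with an additional diffusive term, homoclinic orbits were constructed in [LMSW]. Li [Li] obtained horseshoes near them under generic assumptions that were not proved.

### Results

Put $h=f\zeta^{-3/2}$ and $\gamma=1/\zeta$. The substitution $u=-i\sqrt\zeta\,U(\sqrt{\zeta/d}\,x,\zeta t)$ turns (1) into
$$
iU_t=-U_{xx}+U-|U|^2U-h-i\gamma U. \tag{2}
$$
Let $h_{\max}=\sqrt{4/27}$ and $h_1=\sqrt{16/125}$. For $0<h<h_{\max}$, which is the bistable range, the equation $\xi-\xi^3=h$ has positive roots $r<1/\sqrt3<p$. At $\gamma=0$, equation (2) has the explicit soliton of Barashenkov, Bogdan and Zhanlav (see [BS, BZ]):
$$
\varphi_h(x)=r\big(1-q(\sqrt2\,rx)\big),\qquad q(y)=\frac{2s^2}{c\cosh sy-1},\qquad s^2=\frac{1-3r^2}{2r^2},\quad c^2=1+s^2. \tag{3}
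$$

**Theorem 1 (breathing solitons).** There is $h_0\in(0,h_1)$ with the following property. Fix $d>0$, the domain $\mathbb R$ or $\mathbb T$, and a compact interval $I\subset(0,h_{\max})$ containing $h_0$ and $h_1$. For all large $\zeta$, equation (1) has even stationary solutions $u_h$, analytic in $h\in I$, with
$$
\sup_x\big|i\zeta^{-1/2}u_h(x)-\varphi_h(\sqrt{\zeta/d}\,x)\big|\le C/\zeta ,
$$
where $|x|\le\pi$ on $\mathbb T$. Moreover:

(a) For $h\le h_0$, the spectrum of the linearization consists of the simple eigenvalue $0$ and a subset of $\{\operatorname{Re}\lambda\le-1\}$. The soliton is asymptotically orbitally stable in $H^1$.

(b) For $h\ge h_1$, exactly two eigenvalues have positive real part, and they are not real.

(c) At some $h_H\in(h_0,h_1)$ the soliton loses stability through a pair of simple eigenvalues $\pm i\Omega\zeta$, where $C^{-1}\le\Omega\le C$. For each small $\varrho>0$ there is a pump value $h(\varrho)$ at which (1) has an even time-periodic solution $u^\varrho$ with time-dependent intensity $|u^\varrho|^2$, and
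$$\sup_t\|u^\varrho(t)-u_{h(\varrho)}\|_{H^1}\asymp\varrho .$$
As $\varrho\to0$, we have $h(\varrho)\to h_H$, and the period tends to $2\pi/(\Omega\zeta)$.

For the next result, consider the planar system $iP'=P-|P|^2P-h$. It has a saddle at $p$ with two homoclinic loops. Write the outer loop as $p+\Gamma_h(t)$, with $\Gamma_h(0)$ real. We call an excursion along this loop a *burst*. The waiting times between bursts can be prescribed freely.

**Theorem 2 (chaos).** For each compact interval $I\subset(0,h_{\max})$ there is $\tau_-\geq 2$ with the following property. Fix $d>0$, $\tau_+>\tau_-$ and $\varepsilon>0$. If $\zeta$ is large enough, then for every $h\in I$ and every sequence $(\tau_n)_{n\in\mathbb Z}$ in $[\tau_-,\tau_+]$ there are a solution $u\in C_b(\mathbb R;H^1(\mathbb T))$ of (1) and times $t_n$ such that
$$
|t_{n+1}-t_n-\tau_n|\le\zeta^{-1/3},\qquad
\sup_{x,t}\Big|i\zeta^{-1/2}u(x,t)-p-\sum_n\Gamma_h\big(\zeta(t-t_n)\big)\Big|\le\varepsilon .
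$$
Consequently, for large $\zeta$ the flow on the global attractor has topological entropy at least $c(I)\log\zeta$, with $c(I)>0$.

**Theorem 3 (a stable breathing pattern).** There are $d,\zeta,f>0$, with $\zeta$ arbitrarily large, for which (1) on $\mathbb T$ has an even, nonstationary, time-periodic solution $u_*$ with the following property. Every solution starting sufficiently close to $u_*(0)$ in $H^1(\mathbb T)$ converges exponentially to a translate $u_*(\cdot+x_0,t+t_0)$.

We do not prove that $h_H$ is unique, or that the breathers of Theorem 1 are stable. The solutions in Theorems 2 and 3 are not spatially localized, and the chaotic set is not claimed to be attracting.

### Methods

The instability in Theorem 1 is nonperturbative. It follows from Pontryagin's invariant subspace theorem and two exact identities, (5) below. We combine these with a positivity argument of the kind used by Perelman [P], and with Krein index counting as in [KKS, B].

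In Theorem 2, the damping *raises* the Hamiltonian during a burst. The burst passes this energy to a spatial Fourier mode, which loses it during the following wait. The transfer depends on the phase of that mode, and this produces a topological horseshoe, in the spirit of [KY]. Scattering matrices along saddle-center loops go back to [Lr, MHO].

Theorem 3 uses a 1:2 mode interaction, as in [AGH].

Auxiliary notation is reset at the start of Sections 4 and 5.

## 2. The undamped soliton

Identify $\mathbb C$ with $\mathbb R^2$, so that $-i$ becomes $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The linearization of (2) at $U$ is $J\mathcal L_U-\gamma$, where
$$
\mathcal L_UV=-V_{xx}+V-2|U|^2V-U^2\bar V
$$
is self-adjoint. We complexify $\mathbb R^2$ when discussing spectra.

The function $q$ is even and positive, decreases on $(0,\infty)$, and satisfies
$$
q'^2=s^2q^2+q^3-\tfrac14q^4,\qquad q''=s^2q+\tfrac32q^2-\tfrac12q^3. \tag{4}
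$$
In the variable $y=\sqrt2\,rx$ we have $\mathcal L_{\varphi_h}=2r^2\operatorname{diag}(L_+,L_-)$, where, with $W=q-\frac12q^2$,
$$
L_+=-\partial_y^2+s^2+3W,\qquad L_-=-\partial_y^2+c^2+W=L_++(1-q)^2 .
$$
From (4) we get $L_-q=W$, $L_+q=\frac32q^2-q^3$ and $L_+q^2=-3s^2q^2-2q^3$. Hence
$$
L_+L_-q=\tfrac32c^2q^2,\qquad L_+L_-1=c^2(s^2+3q). \tag{5}
$$
Let $I_n=\int_{\mathbb R}q^n$. Integrating $(q^n)''$ and using (4) gives
$$
(n+1)I_{n+2}=4ns^2I_n+(4n+2)I_{n+1},\qquad n\ge1. \tag{6}
$$
In particular $I_3>3I_2$.

**Lemma 4.** Each of $L_\pm$ has exactly one negative eigenvalue, with an even eigenfunction. Moreover $\ker L_+=\operatorname{span}\{q'\}$ and $\ker L_-=\{0\}$.

*Proof.* Both essential spectra are strictly positive. Since $L_+q'=0$ and $q'$ has one zero, Sturm's theorem gives the claims for $L_+$. If $L_-\le0$ on a two-dimensional space, then $L_+<0$ on that space, which is impossible. Finally, $\langle L_-q,q\rangle=I_2-\frac12I_3<0$. ∎

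The eigenvalues $\lambda$ of $J\operatorname{diag}(L_+,L_-)$ correspond to solutions of $L_+L_-b=\Lambda b$ with $\Lambda=-\lambda^2$. We first exclude embedded eigenvalues.

**Lemma 5.** For $\Lambda\ge c^2s^2$, the equation $L_+L_-b=\Lambda b$ has no nonzero even solution in $H^4(\mathbb R)$.

*Proof.* Suppose $b$ is such a solution, which we may take real. Put $\omega=\sqrt\Lambda$ and $a=-L_-b/\omega$, so that
$$
L_+a=-\omega b,\qquad L_-b=-\omega a .
$$
At infinity this system is an exponentially small perturbation of
$$\begin{pmatrix}a\\b\end{pmatrix}''=\begin{pmatrix}s^2&\omega\\\omega&c^2\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}.$$
The matrix has one eigenvalue $\kappa^2>0$, with a positive eigenvector, and one eigenvalue $\le0$. By asymptotic integration [CL, Ch. 3], the solutions that are square integrable at $+\infty$ are multiples of one solution, asymptotic to $e^{-\kappa y}$ times that eigenvector. After a change of sign, $a,b>0$ for large $y$.

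Let $(y_0,\infty)$, with $y_0\ge0$, be the largest such interval on which $a,b>0$. Let $\chi=-q'$, which is positive there. On this interval
$$
(a'\chi-a\chi')'=\omega b\chi>0,\qquad (b'\chi-b\chi')'=\big(\omega a+(1-q)^2b\big)\chi>0 .
$$
Both Wronskians vanish at infinity, so $a/\chi$ and $b/\chi$ are decreasing. If $y_0>0$, this gives $a(y_0),b(y_0)>0$, a contradiction. Thus $y_0=0$.

Use $q\in(0,q_0)$, where $q_0=q(0)$, as the variable on the half-line. Then
$$
m_j:=\int_0^\infty aq^j\,dy=\int_0^{q_0}q^j\,\frac a\chi\,dq ,
$$
and the density $a/\chi$ is positive and increasing in $q$. Hence $m_1\ge\frac12q_0m_0$ and $m_2<q_0m_1$.

Now test $L_-L_+a=\Lambda a$ against $1$ and $q$ on $\mathbb R$. By (5) and evenness,
$$
\Lambda=c^2s^2+3c^2\frac{m_1}{m_0}>\tfrac32c^2q_0
\qquad\text{and}\qquad
\Lambda=\tfrac32c^2\frac{m_2}{m_1}<\tfrac32c^2q_0 .
$$
This is a contradiction. ∎

**Proposition 6.** For $h_1\le h<h_{\max}$, the operator $J\mathcal L_{\varphi_h}$ has an eigenvalue with $\operatorname{Re}\lambda>0$ and $\operatorname{Im}\lambda\ne0$, with an even eigenfunction.

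*Proof.* The range of $h$ corresponds to $0<s\le1$. By Lemma 4, the form $[f,g]=\langle L_-f,g\rangle$ makes $H^1_{\rm even}(\mathbb R)$ a Pontryagin space with one negative square. The operator $L_-^{-1}L_+^{-1}$ is bounded, injective and self-adjoint for this form. Pontryagin's theorem [Bo, Ch. IX] says that such an operator has an eigenvector $b$ with $[b,b]\le0$. Thus $L_+L_-b=\Lambda b$, and it suffices to show that $\Lambda$ is not real.

Suppose it is real. By Lemma 5, $\mu:=2\Lambda/(3c^2)<\frac23s^2$. By (5), $g=q^2-\mu q$ is a multiple of $(L_+L_--\Lambda)q$, so $[g,b]=0$.

We have $L_-q^2=(1-3s^2)q^2-4q^3+q^4$. Eliminating $I_5$ and $I_6$ by (6) gives
$$
[g,g]=\frac{s^2-2}5I_4-\frac65s^2I_3+\mu(I_4-2I_3)+\mu^2\big(I_2-\tfrac12I_3\big).
$$
For $s\le1$, (6) also gives $\frac{10}3I_3<I_4<\frac{38}9I_3$. Therefore
$$
[g,g]\le\frac{13s^2-6}{15}I_4-\frac{38}{15}s^2I_3\le\frac{s^2}{15}(7I_4-38I_3)<0 .
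$$
The form is then positive definite on the orthogonal complement of $g$. This contradicts $[b,b]\le0$. ∎

**Lemma 7.** There are $\omega_0>0$ and $h_0\in(0,h_1)$ such that, for $h\le h_0$, the self-adjoint operators $\mathcal L_{\varphi_h}\pm i\omega_0J$ on even functions are invertible and their negative spectrum is one simple eigenvalue.

*Proof.* As $h\to0$, $\varphi_h\to-\phi$ uniformly, where $\phi=\sqrt2\operatorname{sech}x$. It therefore suffices to treat $\mathcal L_\phi=\operatorname{diag}(N_+,N_-)$.

On even functions, $N_+$ is invertible with one negative eigenvalue, and $N_-\ge0$ has the isolated simple kernel spanned by $\phi$. Since $N_+(\phi+x\phi')=-2\phi$, we have $\langle N_+^{-1}\phi,\phi\rangle=-1$. First-order perturbation theory shows that $N_--\omega_0^2N_+^{-1}$ is strictly positive for small $\omega_0>0$. This operator is the Schur complement of $N_+$ in $\mathcal L_\phi\pm i\omega_0J$. ∎

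## 3. Proof of Theorem 1

We study (2) on $D=\mathbb R$, or on $D=\mathbb R/2\ell\mathbb Z$ with $\ell=\pi\sqrt{\zeta/d}$. Estimates are uniform in $h\in I$.

### 3.1 The damped soliton

**Lemma 8.** Let $U$ be an even function on $D$ that is sufficiently close to $\varphi_h$ in $L^\infty$, and let $\ell$ be sufficiently large.

(i) Let $(h,\lambda)$ range over a compact set on which $\mathcal L_{\varphi_h}+\lambda J$ is invertible on even functions on $\mathbb R$. Then $\mathcal L_U+\lambda J:H^2_{\rm even}(D)\to L^2_{\rm even}(D)$ has a uniformly bounded inverse.

(ii) On even functions, $\mathcal L_U$ is invertible with Morse index 2. For $h\le h_0$, the operators $\mathcal L_U\pm i\omega_0J$ are invertible there with Morse index 1. On odd functions, the nonpositive spectral subspace of $\mathcal L_U$ has dimension at most 1.

*Proof.* On $\mathbb R$ this follows from Lemmas 4 and 7 by perturbation in norm. On the circle, take even cutoffs with $\chi_0^2+\chi_1^2=1$ and derivatives $O(1/\ell)$, supported in $|x|\le\ell/2$ and $|x|\ge\ell/4$ respectively.

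On $\operatorname{supp}\chi_0$ our operator is close to the one on $\mathbb R$. On $\operatorname{supp}\chi_1$ it is close to the constant-coefficient operator $\mathcal L_r+\lambda J$. The latter has an invertible symbol, since otherwise the operator on $\mathbb R$ would not be Fredholm. Apply the two inverse bounds to $\chi_0V$ and $\chi_1V$, and absorb the commutators. This gives $\|V\|_{H^2}\le C\|(\mathcal L_U+\lambda J)V\|_{L^2}$. The Fredholm index is zero, so (i) follows.

Each quadratic form $Q$ in (ii) satisfies
$$Q(V)=Q(\chi_0V)+Q(\chi_1V)+O(\ell^{-2})\|V\|^2,$$
and its constant-coefficient limit is strictly positive. Thus $Q$ is strictly positive on those $V$ for which $\chi_0V$ is orthogonal to the nonpositive eigenfunctions on $\mathbb R$. This gives the upper bounds. Cutting off the negative eigenfunctions gives the lower bounds. ∎

Equation (2) has a constant solution $r_\gamma=r+O(\gamma)$. The function $r_\gamma+(\varphi_h-r)$, with the second term cut off on the circle, solves the stationary equation up to $O(\gamma)$ in $L^2$. Lemma 8(i) and the contraction principle give an even solution $U_h$ within $O(\gamma)$ of it in $H^2$. The inverse of $\mathcal L_{U_h}+\gamma J$ on even functions is uniformly bounded, so $U_h$ is analytic in $h$ by the implicit function theorem.

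### 3.2 Counting eigenvalues

Put $\mathcal A=J\mathcal L_{U_h}$, restricted to even or to odd functions. Its spectrum off $i\mathbb R$ consists of isolated eigenvalues of finite multiplicity. On the circle this holds because the resolvent is compact. On the line, $\mathcal A$ is a relatively compact perturbation of $J\mathcal L_{r_\gamma}$, and $\mathcal L_{r_\gamma}>0$. Since $\mathcal A$ is real and $\mathcal A^*=-J^{-1}\mathcal AJ$, the spectrum is symmetric about both axes.

Let $E^u$ and $E^s$ be the sums of the generalized eigenspaces with $\operatorname{Re}\lambda>0$ and $\operatorname{Re}\lambda<0$. For real $\omega$, the group $e^{t\mathcal A}$ preserves the form
$$
Q_\omega(V)=\langle(\mathcal L_{U_h}+i\omega J)V,V\rangle .
$$
Hence $Q_\omega$ vanishes on $E^u$ and on $E^s$. So $\dim E^u$ is at most the number of nonpositive eigenvalues of $\mathcal L_{U_h}+i\omega J$.

Let $Y$ be the spectral complement of $E^u\oplus E^s$. The formula for $\mathcal A^*$ shows that $Y$ is $Q_\omega$-orthogonal to $E^u\oplus E^s$. If $\mathcal L_{U_h}+i\omega J$ is invertible, $Q_\omega$ is therefore nondegenerate on both spaces. Its Morse index $n$ then satisfies
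$$
n(Q_\omega)=\dim E^u+n(Q_\omega|_Y). \tag{7}
$$
If the last term vanishes, $Q_\omega$ is equivalent to the squared $H^1$ norm on $Y$.

*Odd functions.* Here $\dim E^u\le1$, and translation invariance gives $\mathcal AU_h'=\gamma U_h'$. So, for every $h\in I$, the odd spectrum of $\mathcal A-\gamma$ consists of the simple eigenvalue $0$ and a subset of $\{\operatorname{Re}\lambda\le-\gamma\}$. From now on we consider even functions, for which $\dim E^u\le2$.

*Proof of (a).* For $h\le h_0$, Lemma 8 gives $\dim E^u\le1$. Suppose equality holds. By (7), $Q_{\omega_0}$ and $Q_{-\omega_0}$ are positive on $Y$, and hence so is their average $Q_0$. Then (7) gives $n(Q_0)=1$, whereas $n(Q_0)=2$. Thus $E^u=\{0\}$.

Returning to the original time variable gives the spectral statement. A simple zero eigenvalue with the remaining spectrum in a strictly negative half-plane implies asymptotic orbital stability in $H^1$. This is [B, Thm. 3] on $\mathbb R$ and [SS, Thm. 1] on $\mathbb T$.

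*Proof of (b).* Fix $h_*\in I$ with $h_*\ge h_1$, and let $\lambda_*$ be the eigenvalue from Proposition 6. Take a small closed disc about $\lambda_*$ that avoids both axes and the rest of the spectrum. By Lemma 8(i), the resolvent of $\mathcal A$ is uniformly bounded on its boundary for $h$ near $h_*$ and $\zeta$ large.

The cut-off eigenfunction $V$ satisfies $\|(\mathcal A-\lambda_*)V\|/\|V\|\to0$ as $h\to h_*$ and $\zeta\to\infty$. By the maximum principle for the resolvent, $\mathcal A$ has an eigenvalue in the disc. This eigenvalue and its conjugate exhaust $E^u$, and their real part exceeds $\gamma$. Compactness in $h_*$ completes the proof.

### 3.3 Proof of (c)

Let $\alpha(h)\ge0$ be the largest real part of the even spectrum of $\mathcal A$. An eigenfunction with $\operatorname{Re}\lambda\ne0$ has $Q_0(V)=0$. Hence $\|V\|_{H^1}\le C\|V\|_{L^2}$, and so $|\lambda|\le C$. The eigenvalues off $i\mathbb R$ thus stay in a fixed bounded set, and $\alpha$ is continuous. We know that $\alpha=0$ for $h\le h_0$ and $\alpha>\gamma$ for $h\ge h_1$.

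Suppose $\alpha(h)=\gamma$. Since $\mathcal A^{-1}$ is uniformly bounded, the corresponding eigenvalues are $\gamma\pm i\Omega$ with $C^{-1}\le\Omega\le C$. Since $\dim E^u\le2$, they are simple and exhaust $E^u$.

It follows that $\alpha-\gamma$ is analytic near each of its zeros. The interior of its zero set is therefore both open and closed in $I$, and hence empty. So there are finitely many zeros. At one of them, $h_H$, the sign changes from negative to positive.

At $h_H$, formula (7) shows that $Q_0$ is coercive on $Y$. Hence
$$
\|e^{t(\mathcal A-\gamma)}V\|_{H^1}\le Ce^{-\gamma t}\|V\|_{H^1},\qquad V\in E^s\oplus Y,\quad t\ge0 .
$$
The nonlinearity in the equation for $V=U-U_h$ is smooth in $(V,h)\in H^1_{\rm even}\times I$. The center manifold theorem [VI] therefore gives two-dimensional, locally invariant $C^2$ manifolds through $V=0$, for $h$ near $h_H$.

On these manifolds the origin has eigenvalues $\alpha(h)-\gamma\pm i\Omega(h)$. The return map to a ray is
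$$
\varrho\mapsto\varrho\big(e^{2\pi(\alpha(h)-\gamma)/\Omega(h)}+O(\varrho)\big).
$$
For each small $\varrho$, the intermediate value theorem gives $h(\varrho)$ for which $\varrho$ is a fixed point. Since the zero $h_H$ is isolated, $h(\varrho)\to h_H$. This gives the nonstationary periodic solutions.

Suppose the intensity of one of them were independent of time. Then $U(t+t')-U(t)$ would solve a damped linear Schrödinger equation with a real potential, and would decay in $L^2$. By periodicity it would vanish for every $t'$, a contradiction. ∎

## 4. Proof of Theorem 2

### 4.1 Setting

For small $\gamma$, change $p$ by $O(\gamma^2)$ and choose $\vartheta_0=O(\gamma)$ so that $he^{-i\vartheta_0}=p-p^3-i\gamma p$. These changes are absorbed by the tolerance $\varepsilon$. For an integer $n_0$ to be chosen, set
$$
u(x,t)=-i\sqrt\zeta\,e^{i\vartheta_0}\big(p+y(n_0x,\zeta t)\big),\qquad \delta=dn_0^2/\zeta .
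$$
We work in $\mathcal X=H^1_{\rm even}(\mathbb T;\mathbb C)$, and take gradients with respect to $\frac1{2\pi}\operatorname{Re}\int f\bar g$. Equation (1) becomes
$$
\dot y=-i\nabla K(y)-\gamma y, \tag{8}
$$
$$
K(y)=\frac1{2\pi}\int_{\mathbb T}\Big(\frac\delta2|y_x|^2+\frac{1-p^2}2|y|^2-\frac14\big(|y|^2+2p\operatorname{Re}y\big)^2\Big)dx .
$$
Along solutions,
$$
\dot K=-\gamma\,dK(y)y. \tag{9}
$$

**The loop.** Let $\beta=\sqrt{2-2p^2}$, so that $\beta<2p$. On constants $m=\varrho e^{i\vartheta}$,
$$
K(m)=\tfrac14\varrho^2\big[\beta^2-(\varrho+2p\cos\vartheta)^2\big].
$$
Thus $0$ is a saddle of $\dot m=-i\nabla K(m)$, and the arc $\varrho=\beta-2p\cos\vartheta>0$ is the outer homoclinic orbit $\Gamma$. It satisfies $\Gamma(0)=-2p-\beta$ and $\Gamma(-t)=\overline{\Gamma(t)}$. Also
$$
|p+\Gamma|^2-p^2=\beta|\Gamma|,\qquad S:=-\int_{\mathbb R}dK(\Gamma)\Gamma\,dt=\frac\beta2\int_{\mathbb R}|\Gamma|^3dt>0 . \tag{10}
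$$

**The spatial modes.** Write $y=m+v$, where $m$ is the mean and $v=\sum_{k\ge1}(a_k+ib_k)\cos kx$. Put $\kappa_0=3p^2-1$ and take $\kappa_0<\delta<2\kappa_0$. Define
$$
l_k=\delta k^2-\kappa_0,\qquad z_k=\tfrac12\big(\sqrt{l_k}\,a_k+i\sqrt{l_k+2p^2}\,b_k\big),\qquad\omega_k=\sqrt{l_k(l_k+2p^2)} .
$$
The quadratic part of $K(v)$ is $\|v\|^2:=\sum|z_k|^2$, and this norm is equivalent to the $H^1$ norm. The undamped linear flow is $\dot z_k=-i\omega_kz_k$. We write $z=z_1$, and we let $w$ be the part of $v$ with $k\ge2$. Since $\frac{d}{dl}\sqrt{l(l+2p^2)}\ge1$,
$$
\omega_{k+1}-\omega_k\ge3\delta. \tag{11}
$$

### 4.2 A burst amplifies the first mode

Let $P=p+\Gamma$. Along $\Gamma$, the undamped linearized equation for the $k$th mode is
$$
i\dot V=(\kappa+1-2|P|^2)V-P^2\bar V,\qquad\kappa=\delta k^2 . \tag{12}
$$
In the coordinate $z_k$, each solution behaves like $e^{-i\omega_kt}c_\pm$ as $t\to\pm\infty$. This defines the scattering matrix $A_k\in SL(2,\mathbb R)$ by $c_+=A_kc_-$.

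For $k\ge2$ we have $l_k\ge3\kappa_0$. So Gronwall's inequality gives $\|A_k\|\le M$ for all $k\ge2$, where $M\ge1$ depends only on $I$.

**Lemma 9.** For each $p\in(1/\sqrt3,1)$, we have $\|A_1\|\to\infty$ as $\delta\downarrow\kappa_0$.

*Proof.* In real coordinates, the limit of the coefficient matrix of (12) is
$$B=\begin{pmatrix}0&l+2p^2\\-l&0\end{pmatrix},\qquad l=\kappa-\kappa_0 .$$
We have $\|e^{tB}\|\le C(1+|t|)$ uniformly for $0\le l\le\kappa_0$, and $\Gamma$ decays exponentially. Hence the solution $V$ asymptotic to $e^{tB}(1,0)$ at $-\infty$ is asymptotic to $e^{tB}(a_+,b_+)$ at $+\infty$, with $(a_+,b_+)$ continuous in $l\in[0,\kappa_0]$. Since $\|A_1\|^2\ge2p^2b_+^2/l$, it suffices to show that $b_+\ne0$ at $l=0$.

Suppose $l=0$ and $b_+=0$. Then $V$ is bounded on $\mathbb R$, and so is the solution $\overline{V(-t)}$. The solutions bounded at $-\infty$ form a real line, so $\overline{V(-t)}=\pm V(t)$. Thus $V(0)$ is real or imaginary. We show that it is neither.

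Write $P=Re^{i\theta}$ and $h_p=p-p^3$. For any nonzero solution of (12), the angle $\phi=\arg(V/P)$ satisfies
$$
\dot\phi=-\kappa+2R^2\cos^2\phi-h_p\frac{\cos\theta}R . \tag{13}
$$
At $\kappa=\kappa_0$ this reads $\dot\phi=g-2R^2\sin^2\phi$, where
$$
g=2(R^2-p^2)+h_p\Big(\frac1p-\frac{\cos\theta}R\Big).
$$
By (10), $R>p$, so $g>0$. For our solution, $\phi\to0$ exponentially as $t\to-\infty$. Write the equation as $\dot\phi=g-c(t)\phi$, with $c=2R^2\sin^2\phi/\phi$ integrable at $-\infty$. Variation of constants gives $\phi>0$.

For an upper bound we use $\dot P$, which solves (12) with $\kappa=0$. Put $Q=R^2-p^2=\beta|\Gamma|$. The relation $K(\Gamma)=0$ gives
$$
R^2\dot\theta=R^4-R^2+h_p\operatorname{Re}P=\tfrac34Q^2+\tfrac12\kappa_0Q .
$$
Since $|\dot P|\le C|\Gamma|$, the angle $\phi_0=\arg(\dot P/P)=\arg(\dot R/R+i\dot\theta)$ stays in a compact subset of $(0,\pi)$. By symmetry, $\phi_0(0)=\pi/2$.

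We have $\phi<\phi_0$ near $-\infty$. At a first contact, (13) would give $\dot\phi-\dot\phi_0=-\kappa_0<0$, which is impossible. Hence $0<\phi(0)<\pi/2$. Since $P(0)$ is real, $V(0)$ is neither real nor imaginary. ∎

**Choice of parameters.** Choose $\tau_-\ge2$ so that $\theta_-:=e^{-2(\tau_--1)}\le1/(100M^2)$. Given $\tau_+$, put $\theta_+=e^{-2(\tau_++1)}$. By Lemma 9, for each $p$ we can choose $\delta$ close to $\kappa_0$ such that
$$
\theta_+\|A_1\|^2>16,\qquad 4\omega_1<\delta . \tag{14}
$$
These conditions persist on a small closed rectangle in the $(p,\delta)$-plane. Finitely many such rectangles cover the relevant range of $p$. For large $\zeta$, the numbers $dn_0^2/\zeta$ meet the $\delta$-interval of each rectangle. We choose $n_0$ accordingly. All estimates below are uniform on these rectangles.

### 4.3 An almost conserved action

The waiting times are of order $1/\gamma$, and $\|v\|$ will be of order $\sqrt\gamma$. Nonlinear terms therefore matter during a wait, and we need a normal form.

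**Lemma 10.** Near $0\in\mathcal X$ there is a smooth function $\mathcal J=|z|^2+O(\|y\|^3)$ such that, along (8),
$$
\dot{\mathcal J}=-2\gamma\mathcal J+O\big(\|y\|\,\|w\|^3+|m|\,\|y\|^3+\|y\|^5+\gamma\|y\|^3\big).
$$

*Proof.* Write $K=K_2+K_3+K_4$ by degree. Call a polynomial *regular* if its gradient is a bounded polynomial map $\mathcal X\to\mathcal X$. Then $K_3$ and $K_4$ are regular, and Poisson brackets of regular polynomials are regular. Let $\langle G\rangle$ be the average of $G$ over rotations of $z$, which form the Hamiltonian flow of $|z|^2$.

Let $G$ be regular, homogeneous of degree at most 4, independent of $m$, and of degree at most 2 in $w$. Assume $\langle G\rangle=0$. We claim that $G$ is the derivative of a regular polynomial $\chi$ along the linear flow $\Theta_t$ of $K_2$.

The frequencies of $G\circ\Theta_t$ have the form $j\omega_1$ plus at most two terms $\pm\omega_k$, where $1\le|j|\le4$ and $k\ge2$. By (11) and (14), they have modulus at least $\omega_1$. Choose $\psi\in L^1(\mathbb R)$ with $\int\psi(t)e^{i\omega t}dt=1/(i\omega)$ for $|\omega|\ge\omega_1$, and set
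$$\chi=\int\psi(t)\,G\circ\Theta_t\,dt .$$
This polynomial is regular, because $\Theta_t$ and its adjoint are uniformly bounded on functions of mean zero. The required identity holds on trigonometric polynomials, and hence everywhere by density. This proves the claim.

By orthogonality of the cosines, the only terms of $K_3-\langle K_3\rangle$ containing $m$ are linear functions of $m$ times $z^2$ or $\bar z^2$. On this finite-dimensional space, differentiation along $\Theta_t$ has the nonzero eigenvalues $\pm\lambda\pm2i\omega_1$, where $\pm\lambda$ are the real saddle exponents. So these terms are also derivatives along $\Theta_t$. The claim covers all the other terms of $K_3-\langle K_3\rangle$.

Composition with the time-one Hamiltonian flow of the resulting cubic $\chi$ therefore replaces $K_3$ by $\langle K_3\rangle$. A second such transformation averages those quartic terms that are independent of $m$ and have degree at most 2 in $w$. We obtain an analytic symplectic map $\Psi=\mathrm{id}+O(\|y\|^2)$ such that the derivative of $K\circ\Psi$ under rotations of $z$ is
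$$O(\|y\|\,\|w\|^3+|m|\,\|y\|^3+\|y\|^5).$$

Put $\mathcal J=|z|^2\circ\Psi^{-1}$. Its gradient takes values in $\mathcal X$, so it can be differentiated along $H^1$ solutions. Its Poisson bracket with $K$ obeys the last bound, whose form is unchanged by $\Psi$. The damping contributes $-\gamma\,d\mathcal J(y)y=-2\gamma\mathcal J+O(\gamma\|y\|^3)$. ∎

### 4.4 The wait near the saddle

We choose three small numbers in order: first $\nu$, then $\rho\ll\nu$, then $\gamma$. Constants in $O(\cdot)$ are independent of all three. The symbol $o(1)$ refers to $\gamma\to0$ with $\nu$ and $\rho$ fixed. Introduce the normalized energies
$$
j_0=\frac{K(m)}{\gamma S},\qquad j_1=\frac{|z|^2}{\gamma S},\qquad j_2=\frac{\|w\|^2}{\gamma S}.
$$
While $m$, $j_1$ and $j_2$ are bounded, (8) gives
$$
\dot m=-i\nabla K(m)+O(\gamma),\qquad \dot v=-i\nabla^2K(m)v+O(\gamma), \tag{15}
$$
$$
K(y)/(\gamma S)=j_0+j_1+j_2+O(|m|+\sqrt\gamma). \tag{16}
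$$

By the Morse lemma there are coordinates $(\xi,\eta)$ near $m=0$ in which $K(m)=\pm\xi\eta$ and
$$
\dot\xi=\lambda(\xi,\eta)\xi+O(\gamma),\qquad\dot\eta=-\lambda(\xi,\eta)\eta+O(\gamma),\qquad\lambda\ge\lambda_0>0 . \tag{17}
$$
We orient them so that $\Gamma$ leaves along the positive $\xi$-axis and returns along the positive $\eta$-axis. The *box* is the set $|\xi|,|\eta|\le\rho$. Orbits enter it transversally through $\eta=\pm\rho$ and leave it transversally through $\xi=\pm\rho$.

Let $G_k$ be the propagator of (12), in the coordinate $z_k$, along the arc of $\Gamma$ outside the box. Up to rotations on both sides, $G_k=A_k+O(\rho)$, uniformly in $k$. Let $L\subset\mathbb C$ be the line along the minor axis of the ellipse $G_1\{|z|=1\}$. Define a subset of the entrance face by
$$
\Sigma=\big\{y:\ \eta=\rho,\ \ |j_0|\le\tfrac14,\ \ \tfrac12\le j_1\le2,\ \ j_2\le\nu,\ \ z\notin L\big\}.
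$$
Put $T_{\max}=(\tau_++1)/\gamma$ and $t_\gamma=|\log\gamma|/\lambda_0$.

**Lemma 11.** Suppose $y(0)\in\Sigma$, and $m$ stays in the box on $[0,T]$ with $T\le T_{\max}$. Then:

(i) $j_i(T)=e^{-2\gamma T}j_i(0)+O(\rho+\nu^{3/2})$ for $i=1,2$.

(ii) The continuous argument of $z$ satisfies $\arg z(T)=\arg z(0)-\omega_1T+O(\gamma^{-1/2})$.

(iii) If $T\ge2t_\gamma$, then $j_0(0)$ and $j_0(T)$ are $O(\rho)$, and $\eta(T)=O(\gamma)$.

Moreover, if $|j_0(0)|=\frac14$, the orbit leaves the box before time $2t_\gamma$, through the face $\xi=\rho\operatorname{sgn}\xi(0)$.

*Proof.* Assume provisionally that $j_1\le3$ and $j_2\le2\nu$ on $[0,T]$. Integrate (17) forward for $\eta$ and backward for $\xi$. This gives
$$
|\eta(t)|\le\rho e^{-\lambda_0t}+C\gamma,\qquad|\xi(t)|\le\rho e^{-\lambda_0(T-t)}+C\gamma . \tag{18}
$$
By (15), $j_1$ and $j_2$ change at rate $O(|m|+\sqrt\gamma)$. So they change by $O(\rho)$ within time $t_\gamma$ of either endpoint.

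On $[t_\gamma,T-t_\gamma]$ we have $m=O(\gamma)$. There, (9) and Lemma 10 give
$$
\dot K=-2\gamma K+O(\gamma^{5/2}),\qquad\dot{\mathcal J}=-2\gamma\mathcal J+O(\nu^{3/2}\gamma^2+\gamma^{5/2}).
$$
On the same interval, $K/(\gamma S)=j_1+j_2+O(\sqrt\gamma)$ and $\mathcal J/(\gamma S)=j_1+O(\sqrt\gamma)$. Integration proves (i). Since (i) strictly improves the provisional bounds, a continuity argument justifies them.

Statement (i) also gives $j_1\ge\theta_+/4$ throughout. Hence $\frac d{dt}\arg z=-\omega_1+O(|m|+\sqrt\gamma)$, which proves (ii).

Finally, (15) gives $\frac d{dt}j_0=O(|m|)$. By (18), $j_0$ changes by $O(\rho)$ on any interval of length at most $2t_\gamma$. If $T\ge2t_\gamma$, then $j_0=O(\gamma)$ at the times $t_\gamma$ and $T-t_\gamma$. This and (18) prove (iii).

If $|j_0(0)|=\frac14$, then (iii) forces an exit before time $2t_\gamma$. Until then $j_0$ cannot vanish, so $\xi$ keeps its sign. ∎

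### 4.5 The horseshoe

A *crossing* is a continuous path in $\Sigma$ with $j_0=\frac14$ at one end and $j_0=-\frac14$ at the other. Crossings exist: fix $v$ and vary $\xi$.

**Lemma 12.** Let $\tau\in[\tau_-,\tau_+]$. Every crossing has a compact subpath with the following properties. Its orbits stay in the box for a time $T$ with $|T-\tau/\gamma|\le\frac12\gamma^{-2/3}$. They then follow $\Gamma$ once and return to $\eta=\rho$. The return points form a crossing.

*Proof.* **The wait.** The exit time $T$, truncated at $T_{\max}$, is continuous along the path. The exit face is locally constant where $T<T_{\max}$. By Lemma 11, the two ends exit before time $2t_\gamma$ through opposite faces. So $T$ reaches $T_{\max}$ somewhere on the path.

Start from the end that exits through $\xi=\rho$, and stop at the first point where $T=T_{\max}$. Within this piece, choose a subpath on which $T$ stays in the interval $|T-\tau/\gamma|\le\frac12\gamma^{-2/3}$ and attains both of its endpoints. All orbits from this subpath exit through $\xi=\rho$.

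Denote exit values by the superscript $-$. Lemma 11 gives
$$
j_0^-=O(\rho),\qquad\tfrac14\theta_+\le j_1^-\le\tfrac1{30},\qquad j_2^-\le\theta_-\nu+O(\rho+\nu^{3/2}). \tag{19}
$$
The initial argument of $z$ varies by less than $\pi$ along the path, because $z\notin L$. Since $\gamma^{-2/3}\gg\gamma^{-1/2}$, Lemma 11(ii) shows that $z^-$ points in every direction as we move along the subpath.

**The burst.** The exit value of $m$ is within $O(\gamma)$ of $\Gamma$. The arc of $\Gamma$ outside the box takes a time independent of $\gamma$. By (15) and Gronwall's inequality, each orbit follows this arc within $o(1)$ and returns transversally to $\eta=\rho$. The return point depends continuously on the initial point. Denoting return values by $+$, we have
$$
v^+=\operatorname{diag}(G_k)\,v^-+o(\sqrt\gamma). \tag{20}
$$
Therefore
$$
j_2^+\le M^2\theta_-\nu+O(\rho+\nu^{3/2})\le\nu .
$$
By (9) and (10), $K$ increases by $\gamma(S+O(\rho))$ during the burst. Then (16) gives
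$$
j_0^++j_1^++j_2^+=1+j_1^-+j_2^-+O(\rho),
$$
and hence
$$
|j_0^++j_1^+-1|\le\tfrac1{10}. \tag{21}
$$

**The new crossing.** When $z^-$ points in the direction most contracted by $G_1$, (19) and (20) give $j_1^+\le\frac1{10}$, so $j_0^+>\frac14$. When it points in the most expanded direction, (14), (19) and (20) give $j_1^+\ge2$, so $j_0^+<-\frac14$.

Choose a compact subpath on which $j_0^+$ runs from one endpoint of $[-\frac14,\frac14]$ to the other without leaving that interval. On it, (21) gives $\frac12\le j_1^+\le2$. The component of $z^+$ along $L$ has size at most $|z^-|+o(\sqrt\gamma)$, which is less than $|z^+|$. So $z^+\notin L$, and the return points form a crossing. ∎

### 4.6 Conclusion

Given $(\tau_n)_{n\ge-N}$, apply Lemma 12 repeatedly. We obtain nested compact parameter intervals on an initial crossing. A point of their intersection gives a forward orbit, bounded in $\mathcal X$, that has all the prescribed waits.

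Let $\zeta t_n$ be the rescaled time at which the $n$th burst passes the phase corresponding to $\Gamma(0)$. Then $|t_{n+1}-t_n-\tau_n|\le\gamma^{1/3}$. The orbit stays within $C\rho$ of $\sum_n\Gamma(\cdot-\zeta t_n)$, and we take $C\rho\le\varepsilon/2$.

Normalize $t_0=0$ and let $N\to\infty$. The solutions are bounded in $H^1$, and their time derivatives are bounded in $H^{-1}$. Along a subsequence, each $t_n$ converges and the solutions converge locally uniformly in $(x,t)$. By Duhamel's formula, the limit is a bounded $H^1$ solution defined for all time. It has the required properties.

It remains to bound the entropy. Equation (1) has a compact global attractor in $H^1(\mathbb T)$ [Gh, W], which contains every such solution. Take $\tau_+=\tau_-+1$ and $\varepsilon=\frac1{10}$. Choose the $\tau_n$ from a grid in $[\tau_-,\tau_+]$ with spacing $3\zeta^{-1/3}$. The grid has at least $\zeta^{1/3}/3$ points.

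The function $Y=i\zeta^{-1/2}u-p$ satisfies $|Y|>\frac45$ at the times $t_n$, and $|Y|<\frac15$ at distance more than $C/\zeta$ from all of them. Suppose two of our solutions, with $t_0=\tilde t_0=0$, satisfy $|Y-\tilde Y|\le\frac12$ on $[0,N(\tau_++1)]$. Since bursts are at least one time unit apart, $|t_n-\tilde t_n|\le C/\zeta$ for $0\le n\le N$. Hence $\tau_n=\tilde\tau_n$ for $0\le n<N$.

There are thus at least $(\zeta^{1/3}/3)^N$ uniformly separated orbit segments of length $N(\tau_++1)$. The entropy is at least $\log(\zeta^{1/3}/3)/(\tau_++1)$. ∎

## 5. Proof of Theorem 3

### 5.1 Reduction

For small $\epsilon>0$ and small $\mu$, put
$$
\delta=\tfrac23+\tfrac16\epsilon^2,\qquad\sigma=\tfrac13+\big(\tfrac5{24}+\tfrac\mu2\big)\epsilon^2,\qquad d=\frac{2\delta}\epsilon,\qquad\zeta=\frac{2\sigma}\epsilon .
$$
Choose $f$ so that (1) has a constant solution $u_0$ with $|u_0|^2=2/\epsilon$. Write $u=u_0(1+a+ib)$ with $a,b$ real. Set $\tau=2t$ and $D=\partial_\tau+\frac12$. Then
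$$
\begin{aligned}
\epsilon Da&=(-\delta\partial_x^2+\sigma-1)b-2ab-(a^2+b^2)b,\\
\epsilon Db&=-(-\delta\partial_x^2+\sigma-3)a+3a^2+b^2+(a^2+b^2)a .
\end{aligned}
$$
Let $a_k,b_k$ be the coefficients of $e^{ikx}$. Substitute
$$
b_1=\frac{\epsilon^2X}{\sqrt8},\qquad a_1=\frac{\epsilon^3\tilde X}{2\sqrt8},\qquad a_2=-\frac{\epsilon^2Y}4,\qquad b_2=-\frac{\epsilon^3\tilde Y}8 ,
$$
and write the modes with $|k|\ne1,2$ as $\epsilon^{5/2}W$, with $W\in H^1$. The equations become
$$
\begin{gathered}
DX=\tilde X,\quad D\tilde X=(\tfrac34+\mu)X+\bar XY,\qquad DY=\tilde Y,\quad D\tilde Y=-(\tfrac74+\mu)Y-X^2,\\
DW=\epsilon^{-1}\mathcal BW,
\end{gathered}\tag{22}
$$
up to polynomial remainders in the unknowns and $\mu$. These remainders and their derivatives are $O(\sqrt\epsilon)$ on bounded sets. The operator $\mathcal B$ acts on the $k$th mode by
$$\begin{pmatrix}0&\delta k^2-\frac23\\-(\delta k^2-\frac83)&0\end{pmatrix}.$$
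For $k=0$ and $|k|\ge3$, the numbers $\delta k^2-\frac23$ and $\delta k^2-\frac83$ have the same sign and comparable size. So $\|e^{t\mathcal B}\|\le C$, uniformly in $t$ and $\epsilon$.

### 5.2 The limit system

The finite-dimensional part of (22) is
$$
X''+X'=(\tfrac12+\mu)X+\bar XY,\qquad Y''+Y'=-(2+\mu)Y-X^2 .
$$
It has the real equilibrium $Y=-\frac12-\mu$, $X=\sqrt{(\frac12+\mu)(2+\mu)}$. Even perturbations of $u$ correspond to real perturbations of $(X,Y)$, and odd perturbations to imaginary ones.

At $\mu=0$, the odd eigenvalues solve $\lambda^2+\lambda\in\{0,-1\}$. So $0$ is simple, and the others have real part at most $-\frac12$.

The even eigenvalues solve $\lambda^2+\lambda=\nu$, where
$$
\nu^2+(2+\mu)\nu+(1+2\mu)(2+\mu)=0 .
$$
At $\mu=0$ we get $\nu=-1\pm i$, and hence $\lambda\in\{\pm i,-1\pm i\}$. At $\lambda=i$, implicit differentiation gives $d\lambda/d\mu=(7+6i)/10$.

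We next compute the cubic Hopf coefficient at $\mu=0$. With $X=1+\xi$ and $Y=-\frac12+\eta$,
$$
\xi''+\xi'=\eta+\xi\eta,\qquad\eta''+\eta'=-2\xi-2\eta-\xi^2 .
$$
Let $\nu=-1+i$, and expand
$$
(\xi,\eta)=\big[Ae^{i\tau}(1,\nu)+A^2e^{2i\tau}(\xi_2,\eta_2)+\text{c.c.}\big]+|A|^2(\xi_0,\eta_0)+\cdots .
$$
The second-order equations give
$$
(\xi_0,\eta_0)=(-3,2),\qquad(\xi_2,\eta_2)=\tfrac1{30}(7-6i,\ 14+8i).
$$
The resonant cubic terms are
$$
N=(\nu\xi_0+\eta_0+\bar\nu\xi_2+\eta_2,\ -2\xi_0-2\xi_2)=\tfrac1{30}(151-83i,\ 166+12i).
$$
Projecting with the left eigenvector $(2,-\nu)$ gives $A'=c_1|A|^2A$, where
$$
c_1=\frac{2N_1-\nu N_2}{(1+2i)(2-\nu^2)}=-\frac{12}5-\frac{28}{15}i .
$$
The limit system therefore has a nondegenerate supercritical Hopf bifurcation.

### 5.3 Persistence and stability

The resolvent of $\epsilon^{-1}\mathcal B-\frac12$ is uniformly bounded on $\operatorname{Re}\lambda\ge-\frac14$. So the implicit function theorem continues the equilibrium to an even equilibrium of the full equation.

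Its linearization is a bounded $O(\sqrt\epsilon)$ perturbation of the block-diagonal linearization of (22), and the same holds for the time-one maps. Thus it has a simple even pair of eigenvalues near $\pm i$ and a simple odd eigenvalue near $0$. The semigroup decays exponentially on the complementary subspace. The odd eigenvalue equals $0$, by translation invariance.

Apply the center manifold theorem [VI] in the even subspace. The crossing speed and the cubic Hopf coefficient are given by standard formulas [K, Ch. 5]. These involve only the critical eigenvectors and adjoint eigenvectors, derivatives of the nonlinearity, and the even resolvent at $0$ and near $2i$. All these differ by $O(\sqrt\epsilon)$ from their counterparts for (22).

For small fixed $\epsilon$, the full equation therefore has a supercritical Hopf bifurcation at some $\mu=O(\sqrt\epsilon)$. Let $u_*$ be a bifurcating periodic solution of sufficiently small amplitude.

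Its monodromy operator is close in norm to that of the equilibrium. So it has three multipliers near the unit circle, and the rest of its spectrum lies strictly inside. Two of the three are even: the multiplier $1$ from time translation, and a multiplier in $(0,1)$, by supercriticality. The odd one equals $1$, with eigenfunction $\partial_xu_*$.

The space and time translates of $u_*(0)$ thus form a normally attracting manifold of fixed points of the period map, which is smooth on $H^1(\mathbb T)$. Every nearby orbit converges exponentially to one of these points. ∎
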